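\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[plain]{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{A short count of (skew-)reciprocal Littlewood polynomials \\
with square discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11C08, 11R32, 05A16. Secondary: 11P21, 60F05.}
\keywords{Littlewood polynomials, square discriminant, Pythagorean triples,
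total variation}

\begin{abstract} \noindent
Hokken determined how many reciprocal, and how many skew-reciprocal, polynomials
with coefficients $\pm 1$ have square discriminant, asymptotically in the
degree. We give a short and elementary proof of his theorem. It handles all
cases at once and also provides an error term.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and main result}
The Galois group of a separable polynomial $f \in \Z[X]$ consists of even
permutations precisely when the discriminant $\Delta(f)$ is a square. How often
this happens is therefore a basic question about random polynomials. For
independent bounded coefficients and growing degree, Blachar, Breuillard and
Kozma \cite{BBK} recently showed that it is rare, provided that the
distribution of the coefficients has large entropy. Their hypothesis excludes
\emph{Littlewood polynomials}, whose coefficients are all $\pm 1$.

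More is known in the presence of a symmetry. A polynomial $f$ of degree $2m$ is
\emph{reciprocal} if $f(X) = X^{2m} f(1/X)$, and \emph{skew-reciprocal} if
$f(X) = (-1)^m X^{2m} f(-1/X)$. For reciprocal polynomials of fixed degree and
growing height, Anderson, Bertelli and O'Dorney \cite{ABO} found the order of
magnitude of the probability of a square discriminant. For growing degree,
Hokken and Koukoulopoulos \cite{HK} bounded it from above for a wide class of
coefficient distributions. In the Littlewood case, Hokken \cite{Hokken} obtained
exact asymptotics, and these are our subject.

Let $R_{2m}$ and $S_{2m}$ be the sets of monic Littlewood polynomials of degree
$2m$ with square discriminant that are reciprocal and skew-reciprocal,
respectively. Put
\begin{equation*}
c_R = \frac{\Gamma(\frac14)^2}{4\sqrt{2}\,\pi^3} = 0.0749\ldots
\qquad \text{and} \qquad
c_S = \frac{1}{2\pi^{3/2}} = 0.0897\ldots.
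\end{equation*}

\begin{theorem} \label{thm:main}
For $n \geq 2$ and $m \in \{4n-1, 4n\}$, we have
\begin{equation} \label{eq:main}
\abs{R_{2m}} = \frac{2^m}{\sqrt{n}} \bigl( c_R \log n + O(1) \bigr)
\qquad \text{and} \qquad
\abs{S_{2m}} = \frac{2^m}{\sqrt{n}} \bigl( c_S \log n + O(1) \bigr).
\end{equation}
In particular, as $n \to \infty$,
\begin{enumerate}
\item[\textup{(a)}] $\abs{R_{8n}} \sim c_R \, 16^n \log n/\sqrt{n}$ and
$\abs{S_{8n}} \sim c_S \, 16^n \log n/\sqrt{n}$;
\item[\textup{(b)}] $\abs{R_{8n-2}} \sim \frac12 \abs{R_{8n}}$ and
$\abs{S_{8n-2}} \sim \frac12 \abs{S_{8n}}$.
\end{enumerate}
\end{theorem}

Statements (a) and (b) make up \cite[Theorem~1.1]{Hokken}, where no error term
is given. The proof there, the only one we know of, writes each of the four
counts as a sum of products of binomial coefficients. The sum is split into
three ranges, and the main range is cut into a grid of cells. Coprime lattice
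points are counted in each cell, using circular sectors for $R_{8n}$ and two
families of hyperbolic sectors for $S_{8n}$. The resulting upper and lower
bounds meet in a double limit, and a further comparison gives (b).

\subsection*{Outline}
In \S\ref{sec:counting} we express each count as the probability that a random
lattice point $Z$ lies in a set of Pythagorean pairs. Two observations then
replace the analysis just described.

The first, in \S\ref{sec:gauss}, is that $Z$ is within $O(1/\sqrt{n})$ of a
discrete Gaussian in total variation. This is less than the expected answer by
a factor $\log n$. So we may pass to the Gaussian without knowing anything about
the set, and the degrees $8n$ and $8n-2$ need not be told apart.

The second, in \S\ref{sec:pyth}, is that Euclid's parametrisation needs no
coprimality condition if its multiplier is taken to be squarefree. Each
multiplier then contributes an ordinary Riemann sum. The theorem follows in
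\S\ref{sec:proof}, with both constants arising from the same formula.

\subsection*{Earlier ideas}
The reduction to Pythagorean triples and its reading as a Gaussian-weighted
count are due to Hokken \cite[\S\S 2, 7]{Hokken}. The discriminant identity
below is well known; see \cite[Lemma~2.1]{ABO} for the reciprocal case. Normal
approximation of the binomial law in total variation goes back to Prokhorov
\cite{Prokhorov}, and deducing it from a one-sided estimate is the idea of
Scheff\'e's lemma \cite{Scheffe}. Extracting a squarefree factor is the usual
way to count pairs of integers with square product, a problem treated in
\cite{Tolev} and \cite[Lemma~4.2]{ABO}. Our contribution is the way these ideas
are combined. No result of these papers is assumed: we use only textbook facts,
such as Stirling's formula and Euclid's parametrisation.

\subsection*{Notation}
Throughout, $n \geq 2$ and $m \in \{4n-1,4n\}$. We set $\sigma = 1$ in the
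reciprocal case and $\sigma = -1$ in the skew-reciprocal case. The Euclidean
norm on $\R^2$ is $\abs{\,\cdot\,}$, and $W_N$ denotes a sum of $N$ independent
uniform signs. For $b \in \{2,4\}$, let
\begin{equation*}
L_b = (1+2\Z) \times b\Z.
\end{equation*}
The constants implied by $O$ and $\ll$ are absolute unless a subscript
indicates otherwise.

\section{A random lattice point}
\label{sec:counting}

Either symmetry says that $X^{-m}f(X)$ is invariant under
$X \mapsto \sigma/X$. The Littlewood polynomials of degree $2m$ with this
symmetry are thus
\begin{equation} \label{eq:f}
f(X) = X^m \Bigl( a_0 + \sum_{j=1}^m a_j \bigl( X^j + (\sigma/X)^j \bigr) \Bigr),
\qquad a_0, \ldots, a_m \in \{\pm 1\},
\end{equation}
and the $2^m$ monic ones are those with $a_m = 1$. Define
\begin{equation*}
U = a_0 + 2 \sum_{\substack{1 \leq j \leq m \\ j \text{ even}}} \sigma^{j/2} a_j,
\qquad
V = 2 \sum_{\substack{1 \leq j \leq m \\ j \text{ odd}}} \sigma^{(j-1)/2} a_j,
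\qquad Z = (U,V).
\end{equation*}
Choose $a_0, \ldots, a_m$ independently and uniformly. Then $U$ and $V$ are
independent and distributed as $a_0 + 2W_{\ell}$ and $2W_{2n}$, where
$\ell = m-2n \in \{2n-1,2n\}$ and $W_\ell$ is independent of $a_0$. In
particular, $Z$ takes its values in $L_4$. Let
\begin{equation*}
Q_\sigma = \{ (u,v) \in L_4 \mid u^2 - \sigma v^2 \text{ is a square} \}.
\end{equation*}

\begin{proposition} \label{prop:count}
We have $\abs{R_{2m}} = 2^m \, \Prob(Z \in Q_1)$ and
$\abs{S_{2m}} = 2^m \, \Prob(Z \in Q_{-1})$.
\end{proposition}

\begin{proof}
Suppose that $a_m = 1$. By \eqref{eq:f}, we can write
$f(X) = X^m g(X + \sigma/X)$ with $g \in \Z[X]$ monic of degree $m$. If
$\beta_1, \ldots, \beta_m$ are the roots of $g$, then
$f = \prod_i (X^2 - \beta_i X + \sigma)$. These factors have discriminants
$\beta_i^2 - 4\sigma$ and pairwise resultants $\sigma(\beta_i - \beta_j)^2$.
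Hence, with $\omega = \sqrt{\sigma}$,
\begin{equation*}
\Delta(f) = \prod_{i<j} (\beta_i - \beta_j)^4 \prod_i (\beta_i^2 - 4\sigma)
= \Delta(g)^2 g(2\omega) g(-2\omega).
\end{equation*}
Since $\sigma/\omega = \omega$, putting $X = \pm\omega$ in \eqref{eq:f} gives
$g(\pm 2\omega) = U \pm \omega V$, so that
\begin{equation*}
\Delta(f) = \Delta(g)^2 (U^2 - \sigma V^2).
\end{equation*}
Modulo $2$, the polynomial $f$ divides the separable polynomial $X^{2m+1}-1$.
Thus $\Delta(f) \neq 0$, and $\Delta(f)$ is a square if and only if
$Z \in Q_\sigma$. Finally, negating all the $a_j$ negates $Z$, and
$Q_\sigma = -Q_\sigma$. So conditioning on $a_m = 1$ does not change the
probability that $Z \in Q_\sigma$.
\end{proof}

\section{Gaussian approximation}
\label{sec:gauss}

This section compares $Z$ with a discrete Gaussian, uniformly over all events.

\begin{proposition} \label{prop:gauss}
For every set $A \subset L_4$, we have
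\begin{equation*}
\Prob(Z \in A) = \frac{1}{2\pi n} \sum_{z \in A} e^{-\abs{z}^2/(16n)}
+ O\Bigl( \frac{1}{\sqrt{n}} \Bigr).
\end{equation*}
\end{proposition}

Here and in \S\ref{sec:pyth} we need the standard estimate for a Riemann sum.

\begin{lemma} \label{lem:riemann}
Let $\phi$ be a Schwartz function on $\R^2$. For $b \in \{2,4\}$ and
$0 < h \leq 1$, we have
\begin{equation*}
\sum_{z \in L_b} \phi(hz) = \frac{1}{2bh^2} \int_{\R^2} \phi + O_\phi(1/h).
\end{equation*}
\end{lemma}

\begin{proof}
The rectangles $hz + [0,2h) \times [0,bh)$ with $z \in L_b$ tile the plane and
have area $2bh^2$. For $y$ in the rectangle at $hz$, the mean value theorem
gives $\phi(hz) = \phi(y) + O_\phi(h(1+\abs{y})^{-3})$. Now integrate over
$y \in \R^2$ and divide by $2bh^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
For $z \in L_4$, put
\begin{equation*}
p(z) = \Prob(Z = z), \qquad
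q(z) = \frac{e^{-\abs{z}^2/(16n)}}{2\pi n}, \qquad
E(z) = \frac{\abs{z}}{n} + \frac{\abs{z}^4}{n^3},
\end{equation*}
and regard $p$ and $q$ as measures on $L_4$. If $x \equiv N \bmod 2$ and
$t = x/N$ satisfies $\abs{t} \leq 1/2$, then Stirling's formula gives
\begin{equation} \label{eq:stirling}
\Prob(W_N = x)
= \sqrt{\frac{2}{\pi N}} \,
\frac{e^{O(1/N)}}{(1+t)^{(N+x+1)/2} (1-t)^{(N-x+1)/2}}
= \sqrt{\frac{2}{\pi N}} \,
\exp\Bigl( -\frac{x^2}{2N} + O\Bigl( \frac{1}{N} + \frac{x^4}{N^3} \Bigr) \Bigr).
\end{equation}
The second step uses $(1+t)\log(1+t) + (1-t)\log(1-t) = t^2 + O(t^4)$ and
$t^2 \leq 1/N + Nt^4$.

Let $z = (u,v) \in L_4$ with $\abs{z} \leq n$, and note that
$\abs{z} \geq \abs{u} \geq 1$. Exactly one of the integers $(u \pm 1)/2$ has the
parity of $\ell$; call it $x$. Then $\abs{x} \leq \ell/2$ and
$x^2/(2\ell) = u^2/(16n) + O(\abs{u}/n)$, so \eqref{eq:stirling} yields
\begin{equation*}
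p(z) = \tfrac12 \, \Prob(W_\ell = x) \, \Prob(W_{2n} = v/2) = q(z) e^{O(E(z))}.
\end{equation*}
As $1 - e^{-y} \leq y$, there is an absolute constant $C \geq 1$ such that
\begin{equation} \label{eq:onesided}
q(z) - p(z) \leq C E(z) q(z).
\end{equation}
This inequality also holds for $\abs{z} > n$, simply because $E(z) > 1$ there.

Take $h = 1/(4\sqrt{n})$, so that $E(z) \ll (1 + \abs{hz}^4)/\sqrt{n}$.
Lemma~\ref{lem:riemann}, applied to $e^{-\abs{y}^2}$ and to
$(1+\abs{y}^4)e^{-\abs{y}^2}$, shows that
\begin{equation*}
q(L_4) = 1 + O(1/\sqrt{n}) \qquad \text{and} \qquad
\sum_{z \in L_4} E(z) q(z) \ll 1/\sqrt{n}.
\end{equation*}
Summing \eqref{eq:onesided} therefore gives $q(A) - p(A) \leq O(1/\sqrt{n})$
for every $A \subset L_4$. The same bound for the complement
$B = L_4 \setminus A$ gives
\begin{equation*}
p(A) - q(A) = \bigl( q(B) - p(B) \bigr) + \bigl( 1 - q(L_4) \bigr)
\leq O(1/\sqrt{n}). \qedhere
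\end{equation*}
\end{proof}

\section{A weighted count of Pythagorean triples}
\label{sec:pyth}

We now evaluate the Gaussian sum over $Q_\sigma$. Define
\begin{equation*}
F_\sigma(r,s) = (r^2 + \sigma s^2)^2 + (2rs)^2
\qquad \text{and} \qquad
I_\sigma = \int_{\R^2} e^{-F_\sigma}.
\end{equation*}
The form $F_\sigma$ is homogeneous of degree $4$ and satisfies
$F_\sigma(w) \geq \abs{w}^4$. In particular, $e^{-F_\sigma}$ is a Schwartz
function.

\begin{proposition} \label{prop:pyth}
For $T \geq 1$, we have
\begin{equation*}
\sum_{z \in Q_\sigma} e^{-\abs{z}^2/T^2} = \frac{I_\sigma}{\pi^2} \, T \log T + O(T).
\end{equation*}
\end{proposition}

The proof rests on the following parametrisation, in which $r$ and $s$ are
\emph{not} required to be coprime. Let $K$ be the set of positive odd squarefree
integers.

\begin{lemma} \label{lem:param}
The points $\pm k (r^2 + \sigma s^2, 2rs)$, with $k \in K$, with $r > 0$ odd and
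with $s \in 2\Z$, run through $Q_\sigma$ exactly once.
\end{lemma}

\begin{proof}
By Euclid's parametrisation, the primitive Pythagorean triples with even middle
entry are given, once each, by $(\abs{r_0^2 - s_0^2}, 2r_0s_0, r_0^2 + s_0^2)$,
where $r_0, s_0 > 0$ are coprime, $r_0$ is odd and $s_0$ is even. For a point
$(u,v) \in Q_\sigma$ with $v \neq 0$, the number $\abs{v}$ is the even leg of a
Pythagorean triple, and $\abs{u}$ is its hypotenuse (if $\sigma = 1$) or its odd
leg (if $\sigma = -1$). So $Q_\sigma$ is enumerated exactly once by the points
\begin{equation*}
\pm d (r_0^2 + \sigma s_0^2, 2r_0s_0), \qquad
d, r_0 > 0 \text{ odd}, \quad s_0 \in 2\Z, \quad \gcd(r_0,s_0) = 1.
\end{equation*}
Here $d = \gcd(u,v)$, the outer sign and the sign of $s_0$ record the signs of
$u$ and $v$, and $(r_0,s_0) = (1,0)$ accounts for $v = 0$. Write $d = kt^2$ with
$k \in K$ and $t > 0$ odd, and put $(r,s) = (tr_0, ts_0)$. This change of
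parameters is a bijection, since $t$ is recovered as $\gcd(r,s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pyth}]
The point in Lemma~\ref{lem:param} has squared norm $k^2 F_\sigma(r,s)$. This is
even in $r$, so we may drop the outer sign and let $r$ take both signs instead.
By homogeneity,
\begin{equation*}
\sum_{z \in Q_\sigma} e^{-\abs{z}^2/T^2}
= \sum_{k \in K} \sum_{w \in L_2} e^{-F_\sigma(h_k w)},
\qquad \text{where } h_k = \sqrt{k/T}.
\end{equation*}
For $k \leq T$, the inner sum equals $I_\sigma T/(4k) + O(\sqrt{T/k})$ by
Lemma~\ref{lem:riemann}. For $k > T$, it is at most
$\sum_{w \in L_2} \abs{h_k w}^{-4} \ll T^2/k^2$, because $e^{-y} \leq 1/y$ for
$y > 0$ and $0 \notin L_2$. Both errors sum to $O(T)$ over their ranges of $k$,
whence
\begin{equation} \label{eq:harmonic}
\sum_{z \in Q_\sigma} e^{-\abs{z}^2/T^2}
= \frac{I_\sigma T}{4} \sum_{\substack{k \in K \\ k \leq T}} \frac{1}{k} + O(T).
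\end{equation}
The indicator function of the squarefree numbers is $\sum_{d^2 \mid k} \mu(d)$,
where $\mu$ is the M\"obius function. Summing over positive $d$ and $j$, we find
\begin{equation*}
\sum_{\substack{k \in K \\ k \leq T}} \frac{1}{k}
= \sum_{d \text{ odd}} \frac{\mu(d)}{d^2}
\sum_{\substack{j \leq T/d^2 \\ j \text{ odd}}} \frac{1}{j}
= \sum_{d \text{ odd}} \frac{\mu(d)}{d^2}
\Bigl( \frac{\log T}{2} + O(\log 2d) \Bigr)
= \frac{4}{\pi^2} \log T + O(1).
\end{equation*}
The estimate for the sum over $j$ is valid even when that sum is empty, as then
$\log T < 2\log d$. The last step uses $\prod_{p > 2} (1 - p^{-2}) = 8/\pi^2$,
the product being over primes. Substituting into \eqref{eq:harmonic} finishes
the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

It remains to combine the three propositions and compute two integrals.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
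Proposition~\ref{prop:gauss} with $A = Q_\sigma$ and Proposition~\ref{prop:pyth}
with $T = 4\sqrt{n}$ give
\begin{equation} \label{eq:prob}
\Prob(Z \in Q_\sigma)
= \frac{1}{2\pi n} \cdot \frac{I_\sigma}{\pi^2} \cdot 4\sqrt{n} \log(4\sqrt{n})
+ O\Bigl( \frac{1}{\sqrt{n}} \Bigr)
= \frac{1}{\sqrt{n}} \Bigl( \frac{I_\sigma}{\pi^3} \log n + O(1) \Bigr).
\end{equation}
We have $F_1(r,s) = \frac12 (r+s)^4 + \frac12 (r-s)^4$ and
$F_{-1}(r,s) = (r^2+s^2)^2$. Using the coordinates $r \pm s$ in the first case
and polar coordinates in the second, we obtain
\begin{equation*}
I_1 = \frac12 \Bigl( \int_{\R} e^{-x^4/2} \dif x \Bigr)^2
= \frac12 \bigl( 2^{-3/4} \Gamma(\tfrac14) \bigr)^2 = \pi^3 c_R
\qquad \text{and} \qquad
I_{-1} = \pi \int_0^\infty e^{-x^2} \dif x = \frac{\pi^{3/2}}{2} = \pi^3 c_S.
\end{equation*}
Now \eqref{eq:main} follows from Proposition~\ref{prop:count}. Statements (a)
and (b) are immediate, since $2^m = 16^n$ for $m = 4n$ and $2^m = 16^n/2$ for
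$m = 4n-1$.
\end{proof}

For $m = 4n$, the estimate \eqref{eq:prob} also recovers, with an error term,
the result of \cite[Theorem~1.3]{Hokken} on Pythagorean triples formed by two
random walks.

\begin{thebibliography}{9}

\bibitem{ABO}
T. C. Anderson, A. Bertelli, and E. M. O'Dorney, \emph{Galois groups of
reciprocal polynomials and the van der Waerden--Bhargava theorem}, Algebra
Number Theory \textbf{20} (2026), no.~3; arXiv:2406.18970.

\bibitem{BBK}
G. Blachar, E. Breuillard, and G. Kozma, \emph{Galois groups of random
polynomials of large degree}, arXiv:2609.40123, 2026.

\bibitem{Hokken}
D. Hokken, \emph{Counting (skew-)reciprocal Littlewood polynomials with square
discriminant}, arXiv:2301.05656, 2023.

\bibitem{HK}
D. Hokken and D. Koukoulopoulos, \emph{Irreducibility and Galois groups of
random reciprocal polynomials of large degree}, arXiv:2510.18857, 2025.

\bibitem{Prokhorov}
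Yu. V. Prokhorov, \emph{Asymptotic behavior of the binomial distribution}
[Russian], Uspekhi Mat. Nauk \textbf{8} (1953), no.~3(55), 135--142.

\bibitem{Scheffe}
H. Scheff\'e, \emph{A useful convergence theorem for probability
distributions}, Ann. Math. Statist. \textbf{18} (1947), 434--438.

\bibitem{Tolev}
D. I. Tolev, \emph{On the number of pairs of positive integers
$x_1, x_2 \leq H$ such that $x_1x_2$ is a $k$-th power}, Pacific J. Math.
\textbf{249} (2011), 495--507.

\end{thebibliography}

\end{document}
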